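# Pairwise antipodal simplices in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_1,\dots,s_N\subset\mathbb R^d$ be pairwise antipodal $k$-simplices, i.e., any two of them lie in different parallel supporting hyperplanes of $\operatorname{conv}(s_1\cup\dots\cup s_N)$. Bárány, Soltan, Makai and Martini conjectured that $N\le 2^{d-k}$. For $k=0$ this is the Danzer–Grünbaum theorem. We disprove the conjecture for every $k\ge2$ and every $d\ge k+4$. For example, there are $17$ pairwise antipodal triangles in $\mathbb R^6$. For $d\ge 4k+2$ one can have $N\ge\frac14(5/4)^k\,2^{d-k}$, even with strictly antipodal simplices. On the other hand, $N$ is bounded by a function of $d-k$ alone, and the conjecture is true for $d-k=2$.

## 1. Introduction

A family $F_1,\dots,F_N$ of nonempty convex polytopes in $\mathbb R^d$ is called *antipodal* if for any $i\ne j$ there is an affine function $\varphi_{ij}$ such that
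$$
\varphi_{ij}=0\text{ on }F_i,\qquad \varphi_{ij}=1\text{ on }F_j,\qquad 0\le\varphi_{ij}\le1\text{ on }F_1\cup\dots\cup F_N. \tag{1}
$$
We always take $\varphi_{ji}=1-\varphi_{ij}$. The family is *strictly antipodal* if one can also achieve $0<\varphi_{ij}<1$ on each $F_\ell$ with $\ell\neq i,j$. For $0\le k\le d-1$, let $a(d,k)$ and $sa(d,k)$ be the maximal sizes of an antipodal and of a strictly antipodal family of $k$-simplices in $\mathbb R^d$. The standard basis vectors are denoted by $e_1,e_2,\dots$.

Usually one also requires that the family span $\mathbb R^d$ affinely. This does not change $a(d,k)$, since a family lying in a hyperplane can be doubled by adding a translate of it in a parallel hyperplane.

Klee [K] asked how many points in $\mathbb R^d$ can be pairwise antipodal. Danzer and Grünbaum [DG] showed by a volume argument that $a(d,0)=2^d$. Exponential lower bounds for $sa(d,0)$ were given in [EF], [BLN] and [Z]. Then Gerencsér and Harangi [GH] constructed $2^{d-1}+1$ points that determine only acute angles, and hence are strictly antipodal. For a survey of the earlier results cf. [MS].

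Choosing a $k$-simplex in each of $2^{d-k}$ parallel $k$-faces of a cube, we see that $a(d,k)\ge2^{d-k}$. In 1993 Makai and Martini [MM, p. 187] conjectured that this is best possible:
$$
a(d,k)=2^{d-k}. \tag{2}
$$
According to [MMNST, §1], Bárány and Soltan had formulated the same conjecture earlier.

Conjecture (2) holds for $k=0$, and it is evident for $k=d-1$. For segments in $\mathbb R^3$ a partial result was obtained in [MM]. Csikós, Kiss, Swanepoel and de Wet [CKSW, Theorem 1] described all antipodal families of four segments in $\mathbb R^3$. Their result implies
$$
a(3,1)=4, \tag{3}
$$
cf. [MMNST], where a direct proof is also given. To our knowledge no other case has been decided. In general, choosing one point from each simplex gives $a(d,k)\le 2^d$, and [MMNST] deduces $sa(d,k)\ge2^{d-k-1}+1$ from [GH].

Our approach has a parallel in the paper of Erdős, Makai and Pach [EMP] on nearly equal distances. They use Ramsey's theorem to make the distance constraints homogeneous. A vertex of a triangle is then confined to two strips, and if the normals of the strips are far from linearly dependent, it cannot be replaced by many points. For a degenerate triangle the normals are dependent. Then every vertex can be blown up to a column of points, and the extremal number jumps.

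The same alternative governs (1): the $i$-th member can be $k$-dimensional only if the normals of its $N-1$ slabs span at most $d-k$ dimensions. In the cube this happens because each member uses only $d-k$ different slabs. We let a member use more slabs, with linearly dependent normals, and this disproves (2). In the opposite direction, a homogeneous subfamily of a very large family has a member with too many independent normals. This gives our upper bound.

## 2. The theorems and some problems

**Theorem 1.** *There are $17$ pairwise antipodal triangles in $\mathbb R^6$. More generally, for $k\ge2$ and $d\ge k+4$ we have*
$$
a(d,k)\ge\frac{17}{16}\,2^{d-k}.
$$

For large $k$, the conjectured value is too small by an exponential factor.

**Theorem 2.** *Let $1\le t\le k$ and $d\ge k+3t+2$ be integers. Then*
$$
a(d,k)\ge sa(d,k)\ge\frac14\Big(\frac54\Big)^{t}\,2^{d-k}.
$$
*In particular, for $d\ge4k+2$ we may take $t=k$.*

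Conjecture (2) would imply that $a(d,k)$ is bounded in terms of the codimension $d-k$. This consequence is true.

**Theorem 3.** *Let $r:=d-k\ge1$. Then*
$$
a(d,k)<(5r)^{4r^2}.
$$
*Moreover, $a(d,d-2)=4$ for every $d\ge2$.*

**Remark 1.** Since $(5/4)^7>4$, for $k\ge7$ and $d\ge k+23$ even a strictly antipodal family can have more than $2^{d-k}$ members. For $r=d-k\ge5$ and $k\ge r/3$, we can take $t=\lfloor (r-2)/3\rfloor$ in Theorem 2. This gives $sa(d,k)\ge10^{(r-4)/3}$, where $10^{1/3}=2.154\ldots$. Thus even the base $2$ in (2) is wrong.

There is a consequence for nearly equal distances in sets of small diameter, which were studied in Euclidean space in [PRV]. A set in a normed space is *separated* if all its distances are at least $1$.

**Corollary.** *Let $k\ge2$ and $d\ge k+4$ be fixed.*

*(i) There are a norm on $\mathbb R^d$ and a constant $C$ such that, for each $n$, some separated set of $n$ points, of diameter at most $Cn^{1/k}$, determines at least $(n^2/2)\big(1-1/a(d,k)\big)-O(1)$ equal distances.*

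*(ii) Fix any $C>0$, and consider the maximum norm on $\mathbb R^d$. In a separated set of $n$ points, of diameter at most $Cn^{1/k}$, at most $(n^2/2)(1-1/2^{d-k})+o(n^2)$ pairs have their distance in any given interval of length $1$.*

*Hence, by Theorem 1, the maximum norm is not extremal for this problem.*

**Problem 1.** The values for which (2) remains undecided are $k=1$, $d\ge4$, and $d-k=3$, $k\ge2$. Does (2) hold for them? A counterexample with $k=1$ would also refute Conjecture II of [MMNST], on the maximal number of antipodal pairs among $n$ points.

**Problem 2.** By Remark 1 and Theorem 3, the number $\max_k a(k+r,k)$ lies between $10^{(r-4)/3}$ and $(5r)^{4r^2}$. Is it at most $C^r$, for some absolute constant $C$?

**Problem 3.** For fixed $k\ge1$ the ratio $a(d,k)/2^d$ is nondecreasing in $d$, cf. (7) below. By Theorem 2 its limit lies between $\frac14(5/8)^k$ and $1$. Does this limit tend to $0$ as $k\to\infty$?

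## 3. The proofs of the theorems

*Proof of Theorem 1.*

**1.** We first construct an antipodal family whose members have different dimensions. Consider in $\mathbb R^5$ the hyperplane
$$
H:\quad 5x_1+7x_2+4x_3+6x_4+4x_5=12. \tag{4}
$$
Let $F_1,\dots,F_7$ be the intersections of $H$ with the following faces of the cube $[0,1]^5$. An asterisk stands for a coordinate that is free in $[0,1]$.
$$
\begin{array}{c|c|c|c}
 &\text{face}&\text{equation (4) on the face}&\dim F_i\\ \hline
F_1&(*,0,*,0,*)&5x_1+4x_3+4x_5=12&2\\
F_2&(*,1,*,*,1)&5x_1+4x_3+6x_4=1&2\\
F_3&(0,*,0,*,0)&7x_2+6x_4=12&1\\
F_4&(*,1,1,*,0)&5x_1+6x_4=1&1\\
F_5&(1,*,*,1,0)&7x_2+4x_3=1&1\\
F_6&(*,0,*,1,1)&5x_1+4x_3=2&1\\
F_7&(1,1,0,0,0)&12=12&0
\end{array}
$$
In each of the first six rows, the right hand side lies strictly between $0$ and the sum of the coefficients on the left. Hence $H$ meets the relative interior of the face without containing the face. This gives the dimensions in the table. We note that
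$$
\sum_{i=1}^7 2^{\dim F_i}=4+4+2+2+2+2+1=17. \tag{5}
$$

**2.** We claim that $F_1,\dots,F_7$ is an antipodal family in the $4$-dimensional space $H$. Besides the coordinates, which take values in $[0,1]$, we use the functions
$$
\psi:=\frac{7x_2+6x_4}{12},\qquad \chi:=\frac{7x_2+4x_3+x_5-1}{10}. \tag{6}
$$

By (4) we have $0\le\psi\le1$ on $H\cap[0,1]^5$. Moreover, $\psi=0$ on $F_1$ and $\psi=1$ on $F_3$.

By the equations in the first table, the function $7x_2+4x_3+x_5$ takes the following forms and values.
$$
\begin{array}{c|ccccccc}
\text{on}&F_1&F_2&F_3&F_4&F_5&F_6&F_7\\ \hline
\text{it equals}&4x_3+x_5&8+4x_3&7x_2&11&1&1+4x_3&7\\
\text{and lies in}&[3,5]&[8,9]&[6,7]&\{11\}&\{1\}&[1,3]&\{7\}
\end{array}
$$
Therefore $0\le\chi\le1$ on all seven sets, while $\chi=1$ on $F_4$ and $\chi=0$ on $F_5$.

For each of the $21$ pairs, the next table gives a function that equals $0$ on one member of the pair and $1$ on the other.
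$$
\begin{array}{c|cccccc}
 &F_2&F_3&F_4&F_5&F_6&F_7\\ \hline
F_1&x_2&\psi&x_2&x_4&x_4&x_2\\
F_2& &x_5&x_5&x_5&x_2&x_5\\
F_3& & &x_3&x_1&x_5&x_1\\
F_4& & & &\chi&x_2&x_3\\
F_5& & & & &x_5&x_4\\
F_6& & & & & &x_2
\end{array}
$$
This proves the claim.

**3.** Now we make all dimensions equal to $2$. In the $6$-dimensional space $H\times\mathbb R^2$ take the sets
$$
\begin{aligned}
&F_i\times\{\eta_1\}\times\{\eta_2\} &&(i=1,2;\ \ \eta_1,\eta_2\in\{0,1\}),\\
&F_i\times\{\eta_1\}\times[0,1] &&(i=3,4,5,6;\ \ \eta_1\in\{0,1\}),\\
&F_7\times[0,1]\times[0,1].
\end{aligned}
$$
These are $8+8+1=17$ convex polygons, each of dimension $2$.

For two of them coming from different sets $F_i$ and $F_j$, the function from **2**, regarded as independent of the two new coordinates, satisfies (1). For two of them coming from the same $F_i$, one of the new coordinates does. Choosing a triangle in each polygon, we obtain $a(6,2)\ge17$.

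**4.** Let $s_1,\dots,s_N$ be an antipodal family of $k$-simplices in $\mathbb R^d$. As in **3**, the $2N$ simplices $s_i\times\{0\}$ and $s_i\times\{1\}$ form an antipodal family in $\mathbb R^{d+1}$. So do the $N$ prisms $s_i\times[0,1]$, each of which contains a $(k+1)$-simplex. Hence
$$
a(d+1,k)\ge2a(d,k),\qquad a(d+1,k+1)\ge a(d,k). \tag{7}
$$
Starting from $a(6,2)\ge17$, we apply the second inequality $k-2$ times and the first one $d-k-4$ times. We get $a(d,k)\ge17\cdot2^{d-k-4}$. $\blacksquare$

*Proof of Theorem 2.*

**1.** We begin with a weaker notion. A *loose system of type $(N,d,k)$* consists of points $p_1,\dots,p_N\in\mathbb R^d$ and $k$-dimensional linear subspaces $V_1,\dots,V_N\subset\mathbb R^d$ with the following property. For any $i\ne j$ there is an affine function $\varphi_{ij}$ such that
$$
\varphi_{ij}=0\text{ on }p_i+V_i,\qquad \varphi_{ij}=1\text{ on }p_j+V_j,\qquad 0\le\varphi_{ij}(p_\ell)\le1\text{ for all }\ell. \tag{8}
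$$
Thus a third flat $p_\ell+V_\ell$ is allowed to cross the boundary of the slab at $p_\ell$.

Let $(p_i,V_i)$ and $(p'_j,V'_j)$ be loose systems of types $(N,d,k)$ and $(N',d',k')$. Then the points $(p_i,p'_j)$, with the subspaces $V_i\times V'_j$, form a loose system of type $(NN',d+d',k+k')$. Indeed, two members of this product differ in at least one index, and we can use the function belonging to that factor.

**2.** Next we construct a loose system of type $(10,4,1)$.

Consider the six vertices $\pm e_1,\pm e_2,\pm e_3$ of the octahedron in $\mathbb R^3$. To the four equatorial vertices we assign the directions
$$
\begin{aligned}
v(e_1)&=(0,1,1), & v(e_2)&=(-1,0,1),\\
v(-e_1)&=(0,-1,1), & v(-e_2)&=(1,0,1).
\end{aligned}
$$
This configuration is invariant under the rotation $(x_1,x_2,x_3)\mapsto(-x_2,x_1,x_3)$. The $15$ unordered pairs of vertices form five orbits under this rotation. We choose a representative $(p,q)$ of each orbit, together with a linear function $f$.
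$$
\begin{array}{c|c}
(p,q)&f\\ \hline
(e_1,e_2)&x_1-x_2+x_3\\
(e_1,-e_1)&x_1\\
(e_1,e_3)&x_1+x_2-x_3\\
(e_1,-e_3)&x_1-x_2+x_3\\
(e_3,-e_3)&x_3
\end{array}
$$
In each row $f(p)=1$, $f(q)=-1$, and $|f|\le1$ at all six vertices. Moreover, $f$ vanishes at $v(p)$ and at $v(q)$, whenever these are defined. By rotation we obtain such an $f$ for every pair of vertices.

In $\mathbb R^4=\mathbb R^3\times\mathbb R$ we take the following ten members:

- for each equatorial vertex $p$ and each $\eta\in\{0,1\}$, the point $(p,\eta)$ with the direction $(v(p),0)$;
- the points $(e_3,0)$ and $(-e_3,0)$, both with the direction $e_4$.

For two members lying over different vertices of the octahedron, (8) holds with $(1-f)/2$, regarded as independent of $x_4$. For two members lying over the same vertex it holds with $x_4$. So this is a loose system of type $(10,4,1)$.

In $\mathbb R$, the points $0$ and $1$ give a loose system of type $(2,1,0)$. A single point, with the subspace $\mathbb R$, gives one of type $(1,1,1)$. Let $m:=d-k-3t-2\ge0$. We multiply $t$ systems of type $(10,4,1)$, $m$ systems of type $(2,1,0)$, and $k-t$ systems of type $(1,1,1)$. By **1**,
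$$
\text{there is a loose system of type }(10^t2^m,\ d-2,\ k). \tag{9}
$$
Here $10^t2^m=\frac14(5/4)^t\,2^{d-k}$.

**3.** By (9) it remains to prove the following, for $N\ge2$ and any $D$:
$$
\text{if there is a loose system of type }(N,D,k),\text{ then }sa(D+2,k)\ge N. \tag{10}
$$
We move the points inwards and lift them into new dimensions, each on a much smaller scale than the preceding one. This way of perturbing is due to Gerencsér and Harangi [GH], who applied it to the cube, with one new dimension. We use two new dimensions, since the perturbed functions must remain constant along the subspaces $V_i$.

We may suppose that the centroid of $p_1,\dots,p_N$ is $0$. Then $\varphi_{ij}(0)$ is the average of $N$ numbers in $[0,1]$, among which both $0$ and $1$ occur. Hence
$$
1/N\le\varphi_{ij}(0)\le1-1/N. \tag{11}
$$
Let $M:=5N^2$, $B:=4NM^N$ and $\varepsilon_\ell:=(2B)^{-\ell}$. We define
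$$
q_\ell:=\big((1-\varepsilon_\ell)p_\ell,\ \varepsilon_\ell M^\ell,\ \ell\,\varepsilon_\ell M^\ell\big)\in\mathbb R^D\times\mathbb R\times\mathbb R,
$$
and let $A_\ell$ be the $k$-flat $q_\ell+\big(V_\ell\times\{0\}\times\{0\}\big)$.

Fix $i<j$, and let
$$
\Phi(x,y,z):=\varphi_{ij}(x)+4M^{-i}\big(z-(j-1/2)\,y\big).
$$
By (8), the function $\Phi$ is constant on $A_i$ and on $A_j$. We have $\Phi(q_\ell)=b_\ell+\varepsilon_\ell g_\ell$, where
$$
b_\ell:=(1-\varepsilon_\ell)\varphi_{ij}(p_\ell)+\varepsilon_\ell\varphi_{ij}(0),\qquad
g_\ell:=4M^{\ell-i}(\ell-j+1/2).
$$
By (8), (11) and the choice of $B$, for all $\ell$ we have
$$
\varepsilon_\ell/N\le b_\ell\le1-\varepsilon_\ell/N,\qquad |g_\ell|\le B. \tag{12}
$$
Further, $b_i\le\varepsilon_i$ and $g_i\le-2$, while $b_j\ge1-\varepsilon_j$ and $g_j\ge2$. Therefore
$$
\Phi(q_i)\le-\varepsilon_i,\qquad \Phi(q_j)\ge1+\varepsilon_j. \tag{13}
$$

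For $\ell\ne i,j$ there are three cases, in each of which we use (12).

(I) If $\ell<i$, then $|g_\ell|\le4N/M<1/N$. Hence $0\le\Phi(q_\ell)\le1$.

(II) If $i<\ell<j$, then $g_\ell<0$ and $\varepsilon_\ell B\le\varepsilon_i/2$. Hence $-\varepsilon_i/2\le\Phi(q_\ell)\le1$.

(III) If $\ell>j$, then $g_\ell>0$ and $\varepsilon_\ell B\le\varepsilon_j/2$. Hence $0\le\Phi(q_\ell)\le1+\varepsilon_j/2$.

Together with (13), this gives
$$
\Phi(q_i)<\Phi(q_\ell)<\Phi(q_j)\qquad\text{for all }\ell\ne i,j. \tag{14}
$$

For each $\ell$ choose a $k$-simplex $s_\ell\subset A_\ell$ containing $q_\ell$. There are only finitely many inequalities (14). So if the simplices are small enough, all of them remain true with $q_\ell$ replaced by any point of $s_\ell$. Then for each pair $i<j$ the function
$$
\frac{\Phi-\Phi(q_i)}{\Phi(q_j)-\Phi(q_i)}
$$
equals $0$ on $s_i$, equals $1$ on $s_j$, and lies strictly between $0$ and $1$ on the other simplices. This proves (10), and with it the theorem. $\blacksquare$

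*Proof of Theorem 3.*

**1.** Let $s_1,\dots,s_N$ be an antipodal family of $k$-simplices in $\mathbb R^d$. Fix functions $\varphi_{ij}$ as in (1), and points $p_\ell\in s_\ell$. We put
$$
L:=2r,\qquad \delta:=\frac1{5r^2},\qquad K:=(1+4/\delta)^r=(1+20r^2)^r.
$$
Since $(K+1)^L\le(25r^2)^{2r^2}=(5r)^{4r^2}$, it suffices to derive a contradiction from
$$
N\ge(K+1)^L. \tag{15}
$$

The affine functions vanishing on $s_i$ form a linear space of dimension $r$. Let $U_i\subset\mathbb R^N$ consist of the vectors of their values at $p_1,\dots,p_N$, and give $U_i$ the maximum norm. Then $\dim U_i\le r$, and the functions $\varphi_{ij}$, $j\ne i$, are represented by vectors in the unit ball of $U_i$.

Among these vectors choose a maximal subset with mutual distances greater than $\delta/2$. The balls of radius $\delta/4$ in $U_i$ about the chosen vectors are disjoint, and they lie in the ball of radius $1+\delta/4$ about $0$. By comparing volumes, we have chosen at most $K$ vectors.

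Define the *$i$-colour* of $j\neq i$ to be a chosen vector within distance $\delta/2$ of $\varphi_{ij}$. If $j$ and $j'$ have the same $i$-colour, then $\varphi_{ij}(p_{j'})\ge\varphi_{ij'}(p_{j'})-\delta=1-\delta$. That is,
$$
0\le\varphi_{ji}(p_{j'})\le\delta\quad\text{whenever $j$ and $j'$ have the same $i$-colour.} \tag{16}
$$

**2.** Now we pass to a homogeneous subfamily, as in the usual proof of Ramsey's theorem. Let $J_0:=\{1,\dots,N\}$. For $\mu=1,\dots,L$ choose $i(\mu)\in J_{\mu-1}$, and let $J_\mu$ be a largest subset of $J_{\mu-1}\setminus\{i(\mu)\}$ whose elements have the same $i(\mu)$-colour. Then $|J_\mu|\ge(|J_{\mu-1}|-1)/K$. By (15) and induction, $|J_\mu|\ge(K+1)^{L-\mu}$. So all these choices are possible, and there is an index $j\in J_L$.

Consider the $L\times L$ matrix
$$
G:=\big(\varphi_{j,i(\mu)}(p_{i(\nu)})\big)_{\mu,\nu=1}^L.
$$
All the functions $\varphi_{j,i(\mu)}$ vanish on $s_j$, hence
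$$
\operatorname{rank}G\le r. \tag{17}
$$
The entries of $G$ lie in $[0,1]$, and its diagonal entries are $1$. For $\mu<\nu$ both $j$ and $i(\nu)$ belong to $J_\mu$. So by (16) the entries above the diagonal are at most $\delta$.

**3.** We show that such a matrix cannot satisfy (17). Write $G=T+E$, where $T$ is lower triangular and $E$ is strictly upper triangular. Then $\det T=1$. The Euclidean operator norms satisfy $\|T\|\le L$ and $\|E\|\le\delta L$.

By (17) and $L=2r$, there is an orthonormal basis $u_1,\dots,u_L$ of $\mathbb R^L$ whose first $r$ vectors lie in the kernel of $G$. For these vectors $Tu_\mu=-Eu_\mu$. Hadamard's inequality now gives
$$
1=|\det T|\le\prod_{\mu=1}^L|Tu_\mu|\le(\delta L)^rL^r=(4/5)^r,
$$
a contradiction. This proves the first assertion.

**4.** Finally let $k=d-2$. The cube gives $a(d,d-2)\ge4$, so we have to show $N\le4$.

Let $W_i$ be the $2$-dimensional space of linear functions that are constant on $s_i$, and let $W:=W_1+\dots+W_N$. The linear part $f_{ij}$ of $\varphi_{ij}$ is a nonzero element of $W_i\cap W_j$.

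We claim that $\dim W\le3$. Otherwise we can number the simplices so that $W_1\ne W_2$ and $W_3\not\subset W_1+W_2$. Then $W_3\cap(W_1+W_2)$ has dimension at most $1$, and it contains $f_{13}$ and $f_{23}$. So these two functions are proportional, and therefore lie in $W_1\cap W_2$. This space is one-dimensional and contains $f_{12}$. Thus $f_{12}$, $f_{13}$ and $f_{23}$ are all proportional.

Each $\varphi_{ij}$ has minimum $0$ and maximum $1$ on $s_1\cup\dots\cup s_N$. Hence each of $\varphi_{13}$ and $\varphi_{23}$ equals $\varphi_{12}$ or $1-\varphi_{12}$. It follows that $\varphi_{12}$ takes three different values from $\{0,1\}$ on $s_1$, $s_2$ and $s_3$. This is impossible, and the claim is proved.

Let $\pi$ be the quotient map of $\mathbb R^d$ by the common kernel of the functions in $W$. Its image has dimension $\dim W$. Every $\varphi_{ij}$ factors through $\pi$, and each $\pi(s_i)$ has dimension $\dim W-2$. So the sets $\pi(s_i)$ form an antipodal family of points in the plane, or of segments in $\mathbb R^3$. In the first case $N\le a(2,0)=4$ by [DG]. In the second case $N\le4$ by (3). $\blacksquare$

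*Proof of the Corollary.*

**1.** For (i), take an antipodal family of $k$-simplices $s_1,\dots,s_N$ with $N=a(d,k)$, and let $P$ be the convex hull of their union. As observed in the introduction, $P$ is $d$-dimensional. We use the norm with unit ball $P-P$.

Let $x\in s_i$ and $y\in s_j$, where $i\ne j$. The linear part of $\varphi_{ij}$ is at most $1$ on $P-P$, and it equals $1$ at $y-x\in P-P$. Hence $\|y-x\|=1$.

Let $\tau:=Cn^{1/k}$, with $C\ge1$ large enough. Then each $k$-simplex $\tau s_i$ contains a separated set of $\lceil n/N\rceil$ points. Choose $n$ points from these sets, distributed among them as evenly as possible. They form a separated set of diameter at most $\tau$, and any two points from different simplices have distance $\tau$. This proves (i).

**2.** For (ii), let $X$ be the set and $[\tau,\tau+1]$ the interval. If $\tau\le1$, there are only $O(n)$ pairs in question, since $X$ is separated. So let $\tau>1$. Join two points of $X$ by an edge if their distance lies in $[\tau,\tau+1]$. Label each edge $xy$ by a coordinate $\ell$ for which $|x_\ell-y_\ell|\in[\tau,\tau+1]$.

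Fix $\varepsilon>0$. Call $\ell$ *heavy* for $x\in X$ if at least $\varepsilon n$ points $z\in X$ satisfy $|z_\ell-x_\ell|\le1$.

First we delete each edge $xy$ whose label $\ell$ is not heavy for one of its ends, say $x$. For fixed $y$, $\ell$ and sign of $x_\ell-y_\ell$, the possible values $x_\ell$ lie in an interval of length $1$. So there are fewer than $\varepsilon n$ such points $x$, and we delete at most $2d\varepsilon n^2$ edges.

Next, fix $\ell$ and consider the values $x_\ell$ for which $\ell$ is heavy for $x$. At most $1/\varepsilon$ of them have mutual differences greater than $2$. Hence all of them are covered by at most $1/\varepsilon$ intervals of length $4$. Consequently the points with at least $d-k+1$ heavy coordinates lie in $O_\varepsilon(1)$ boxes, each having $d-k+1$ sides of length $4$ and $k-1$ sides of length $Cn^{1/k}$. Since $X$ is separated, there are $O_\varepsilon(n^{1-1/k})$ such points. We delete them, losing $o(n^2)$ edges.

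Let $Y$ be a clique in the remaining graph. The $\ell$-th coordinates of its points lie in an interval of length $\tau+1$, with midpoint $m_\ell$, say. Since $\tau>1$, for an edge $xy$ of $Y$ with label $\ell$ the number $m_\ell$ lies strictly between $x_\ell$ and $y_\ell$.

To $x\in Y$ assign the set of those $\omega\in\{0,1\}^d$ that satisfy the following for each $\ell$ heavy for $x$: we have $\omega_\ell=1$ if and only if $x_\ell>m_\ell$. These sets are pairwise disjoint, and each has at least $2^k$ elements. Hence $|Y|\le2^{d-k}$. By Turán's theorem, the remaining graph has at most $(n^2/2)(1-1/2^{d-k})$ edges. As $\varepsilon$ was arbitrary, (ii) follows. $\blacksquare$

**Remark 2.** The gain in (5) comes from linear dependences among the slabs. Suppose that we took pairwise disjoint faces of $[0,1]^5$, of positive dimensions, each crossed by $H$. Then the sum in (5) would be half of the number of vertices that they cover, so it would be at most $16$.

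Our family departs from this in two ways. At the point $F_7$, five slabs of the $4$-dimensional space $H$ are used. Moreover, the faces defining $F_1$ and $F_3$ have a common vertex, and so do those defining $F_4$ and $F_5$. No coordinate separates these two pairs, but the relation (4) supplies the functions $\psi$ and $\chi$, which do.
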